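\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{\sc Theorem}
\newtheorem{prp}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{conc}{\sc Consistency Result}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Rank}{\mathsf{Rank}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\FV}{F_{\fV}}
\newcommand{\cV}{\boldsymbol{\mathcal V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\begin{center}
{\Large\sc The Rank of a Free Group in\/ {\sf ZF}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
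\end{center}

\begin{quote}
{\small {\bf Abstract.}
For a set $X$, let $F(X)$ be the free group with basis $X$. The Boolean
Prime Ideal Theorem is known to imply that $|X|=|Y|$ whenever
$F(X)\cong F(Y)$. We prove this in $\ZF$, without any form of choice. More
generally, in every variety of groups which contains all metabelian groups,
the free group on $X$ is a retract of the free group on $Y$ if and only if
$|X|\le|Y|$. In contrast, it is consistent with $\ZF$ that two sets of
different cardinality have isomorphic free groups in every nilpotent variety
and in every locally finite variety. We also determine the soluble varieties
for which such an example exists in a permutation model.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: free groups, cardinals in $\ZF$, varieties of
groups, permutation models}
\end{quote}

\section{Introduction}

For a set $X$, let $F(X)$ be the free group with basis $X$, that is, the group
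of reduced words over $X$. A \emph{variety} is a class of groups defined by a
set of laws. For a variety $\fV$, let $\FV(X)$ be the largest quotient of
$F(X)$ which belongs to $\fV$, so that every map from $X$ into a group
$K\in\fV$ extends uniquely to a homomorphism $\FV(X)\to K$. The lower central
series of a group $K$ is written $K=\gamma_1(K)\ge\gamma_2(K)\ge\cdots$, and
$K$ is \emph{metabelian} if $\gamma_2(K)$ is abelian. We call $K$ a
\emph{retract} of $L$ if there are homomorphisms $\alpha\colon K\to L$ and
$\beta\colon L\to K$ with $\beta\alpha=\mathrm{id}_K$.

As usual, $|X|\le|Y|$ and $|X|=|Y|$ assert the existence of an injection and
of a bijection from $X$ to $Y$, respectively, and $|X|<|Y|$ means that the
first holds and the second fails. None of these notions depends on the Axiom
of Choice ($\AC$). However, in order to call $|X|$ \emph{the rank} of
$\FV(X)$, one needs the following statement:
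\[
\Rank(\fV):\qquad\text{for all sets $X$ and $Y$, if $\FV(X)\cong\FV(Y)$,
then $|X|=|Y|$.}
\]

Under $\AC$, this holds for every non-trivial variety. Indeed, $\fV$ contains
a group of some prime order $p$, and an isomorphism $\FV(X)\cong\FV(Y)$ induces
an isomorphism between the vector spaces over $\Z/p\Z$ with bases $X$ and $Y$.
In $\ZF$ we cannot appeal to dimension, since by L\"auchli~\cite{Lau} a vector
space may have two bases of different cardinalities. Halpern~\cite{Hal} showed
that the Boolean Prime Ideal Theorem excludes such spaces. The rank of free
groups was studied by Kleppmann (see~\cite{Kle} and~\cite[Ch.\,3]{KleT}), who
derived the implication
\[
F(X)\cong F(Y)\ \Longrightarrow\ |X|=|Y|
\]
from the Boolean Prime Ideal Theorem. He also showed that, for infinite sets,
it becomes equivalent to $\AC$ when the hypothesis is weakened to
$|F(X)|=|F(Y)|$. Other basic facts about free groups need choice as well. The
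Nielsen--Schreier Theorem implies choice for families of finite
sets~\cite{How}, and according to the recent preprint~\cite{Nie} it implies
$\AC$ (for the abelian analogue see~\cite{KS}).

This leaves the question whether the displayed implication needs any choice at
all. To our knowledge, Kleppmann's upper bound is the best one available. More
generally, one can ask for which varieties $\Rank(\fV)$ is a theorem of $\ZF$.

We shall prove that no choice is needed: \emph{in $\ZF$, any two bases of a
free group have the same cardinality}. In fact, $\ZF$ proves $\Rank(\fV)$
whenever $\fV$ contains all metabelian groups ({\sc Theorem}~\ref{thm:main}).
On the other hand, there is one model of $\ZF$ in which $\Rank(\fV)$ fails for
all nilpotent and all locally finite varieties
({\sc Consistency Result}~\ref{con}). Thus the rank of a free group can be read
off from its largest metabelian quotient, but in general not from any of its
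nilpotent quotients. These results decide the question for every variety
defined by an outer commutator law. In the last section we determine which
soluble varieties have a counterexample in a permutation model.

\section{Explicit Injections}\label{sec:inj}

This section and the next take place in $\ZF$, and they remain valid in set
theory with atoms ($\ZFA$). We call an object \emph{explicit} if it is defined
by a fixed formula from the data named in the hypothesis. By Replacement, an
explicit construction can be carried out for all members of a family at once.
For a ring $k$, let $k^{(X)}$ be the module of functions $v\colon X\to k$ for
which $\supp(v):=\{x:v(x)\ne0\}$ is finite, and let $\delta_x$, for $x\in X$, be
its standard basis vectors. A sum of non-negative reals is the supremum of its
finite subsums.

A \emph{listed set} is a non-empty set $C$ together with a family
$\langle e_v:v\in C\rangle$ of surjections $e_v\colon\omega\to C$. We put
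\[
d(u,v):=\min\{n\in\omega:e_u(n)=v\},
\]
so that $d(u,\cdot)$ is injective for each $u$. A listed set is countable, and
we may use this when verifying properties of objects already defined. An
explicit construction, however, is not allowed to pick a point of $C$.

Listed sets behave like the classes of a countable Borel equivalence relation.
The next lemma is the standard comparison argument from that theory, with the
decomposition into partial injections used by Feldman and Moore~\cite{FM}.

\begin{lem}\label{lem:greedy}
Let $C$ be a listed set.
\begin{itemize}
\item[\rm(a)] For $X,Y\subseteq C$ there is an explicit partial injection $f$
from $X$ to $Y$ such that $\dom(f)=X$ or $\ran(f)=Y$.
\item[\rm(b)] The same holds for $X\subseteq\omega\times C$ and $Y\subseteq C$.
\item[\rm(c)] For non-empty $R\subseteq C$ there is an explicit injection
$C\to\omega\times R$.
\end{itemize}
\end{lem}

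\begin{proof}
Fix a definable enumeration $\langle(m_k,n_k):k\in\omega\rangle$ of
$\omega\times\omega$.

(a) Each $h_k:=\{(u,v):e_u(m_k)=v\text{ and }e_v(n_k)=u\}$ is a partial
injection, and the $h_k$ cover $C\times C$. Let $f_0:=\emptyset$, let
\[
f_{k+1}:=f_k\cup\bigl\{(u,v)\in h_k:
u\in X\setminus\dom(f_k),\ v\in Y\setminus\ran(f_k)\bigr\},
\]
and let $f:=\bigcup_kf_k$. If there were $u\in X\setminus\dom(f)$ and
$v\in Y\setminus\ran(f)$, then $(u,v)$ would have been added at some stage.

(b) The maps $e_{(j,v)}(k):=(m_k,e_v(n_k))$ make $\omega\times C$ a listed set.
Apply (a) to $X$ and $\{0\}\times Y$.

(c) Send $v$ to $(d(r,v),r)$, where $r$ is the first value of $e_v$ in $R$.
\end{proof}

A \emph{fractional injection} from $X$ to $Y$ is a function
$w\colon X\times Y\to[0,1]$ with
\[
\sum_{y\in Y}w(x,y)=1\quad(x\in X),\qquad
\sum_{x\in X}w(x,y)\le1\quad(y\in Y).
\]
The Borel counterpart of the following proposition is a consequence of
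Nadkarni's theorem on invariant measures (see~\cite{Nad} and~\cite{Chen}). We
give a direct proof which uses neither measures nor choice.

\begin{prp}\label{prp:round}
Let $C$ be a listed set, let $X,Y\subseteq C$, and let $w$ be a fractional
injection from $X$ to $Y$. Then there is an explicit injection $X\to Y$.
\end{prp}

\begin{proof}
Let $f$ be given by {\sc Lemma}~\ref{lem:greedy}(a). If $\dom(f)=X$, we take
$f$. So assume that $R:=X\setminus\dom(f)$ is non-empty. Then $\ran(f)=Y$, and
$Y\ne\emptyset$ because $w$ has row sums $1$. By
{\sc Lemma}~\ref{lem:greedy}(c), it suffices to construct explicitly
\begin{equation}\label{eq:goal}
\text{a non-empty set $R'\subseteq C$ and an injection $\omega\times R'\to Y$.}
\end{equation}

\emph{Iterating the weights.} For $x,z\in X$, let $W(x,z):=w(x,f(z))$ if
$z\notin R$, and let $W(x,z):=0$ if $z\in R$. For $n\ge1$, the matrix power $W^n$
has row sums $1$, and its columns indexed by $R$ vanish. Let
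\[
s_n(z):=\sum_{i=0}^{n}\sum_{r\in R}W^i(r,z).
\]
Then $s_0$ is the characteristic function of $R$, and
$s_{n+1}(z)=s_0(z)+\sum_x s_n(x)W(x,z)$. The column sums of $W$ are $0$ on $R$
and at most $1$ elsewhere, so $s_n\le1$ by induction. Hence the function
$t(r,y):=\sum_{n\ge1}W^n(r,f^{-1}(y))$ on $R\times Y$ satisfies
\begin{equation}\label{eq:t}
\sum_{y\in Y}t(r,y)=\infty\quad(r\in R),\qquad
\sum_{r\in R}t(r,y)\le1\quad(y\in Y).
\end{equation}

\emph{Rounding.} For $k\in\omega$ let $t_k(r,y):=\lfloor2^kt(r,y)\rfloor$ and
\[
B_k:=\Bigl\{(j,r)\in\omega\times R:\ 2^{k+1}(j+1)\le\sum_{y\in Y}t_k(r,y)\Bigr\}.
\]
Since $t_{k+1}\ge2t_k$, the sets $B_k$ increase with $k$, and by the first
part of~\eqref{eq:t} their union is $\omega\times R$. Let $T_k$ be the set of
triples $(r,y,i)\in R\times Y\times\omega$ with $i<t_k(r,y)$.

For fixed $r$, order the triples $(r,y,i)\in T_k$ by $d(r,y)$ and then by $i$.
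The order type is at most $\omega$. For $l<2^{k+1}$ and $(j,r)\in B_k$, send
$(l,(j,r))$ to the triple in position $2^{k+1}j+l$. This defines an injection
$2^{k+1}\times B_k\to T_k$. For fixed $y$, there are at most $2^k$ triples
$(r,y,i)\in T_k$, by the second part of~\eqref{eq:t}. Ordering them by $d(y,r)$
and then by $i$ defines an injection $T_k\to2^k\times Y$. By composition we
obtain explicit injections
\begin{equation}\label{eq:half}
2^{k+1}\times B_k\longrightarrow2^k\times Y\qquad(k\in\omega).
\end{equation}

\emph{Filling $Y$.} Let $B_{-1}:=\emptyset$. At stage $k=0,1,2,\ldots$, apply
{\sc Lemma}~\ref{lem:greedy}(b) to $B_k\setminus B_{k-1}$ and the set of
elements of $Y$ not used at earlier stages. If at every stage all of
$B_k\setminus B_{k-1}$ is matched, then we have~\eqref{eq:goal} with $R':=R$.

Otherwise, let $k$ be the first stage at which this fails. Then $Y$ has been
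used up, so we have an explicit injection $Y\to B_k$. Together
with~\eqref{eq:half}, it yields two injections $\theta_0,\theta_1$ of
$2^k\times Y$ into itself with disjoint ranges. Therefore
\[
\eta(n,y):=\theta_1^{\,n}\bigl(\theta_0(0,y)\bigr)
\]
is an injection $\omega\times Y\to2^k\times Y$. For $i<2^k$, let $R_i$ be the
set of $y\in Y$ such that $\eta(n,y)\in\{i\}\times Y$ for infinitely many $n$.
These finitely many sets cover $Y$. Let $i$ be least with $R_i\ne\emptyset$,
and let $R':=R_i$. For $(j,y)\in\omega\times R'$, take the $j$-th number $n$ with
$\eta(n,y)\in\{i\}\times Y$, and send $(j,y)$ to the second coordinate of
$\eta(n,y)$. This gives~\eqref{eq:goal}.
\end{proof}

To produce fractional injections we use the polar decomposition, as Murray and
von Neumann~\cite{MvN} did in order to compare projections.

\begin{lem}\label{lem:polar}
Let $C$ be a listed set, let $X,Y\subseteq C$, and let
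$\langle b_y:y\in Y\rangle$ be a family of vectors which spans $\R^{(X)}$. Then
there is an explicit fractional injection from $X$ to $Y$.
\end{lem}

\begin{proof}
Let $n(y):=\max\{d(x,y):x\in\supp(b_y)\}$, where $\max\emptyset:=0$, and put
\[
\tau(x,y):=\frac{2^{-n(y)-1}\,b_y(x)}{1+\sum_{z\in X}|b_y(z)|}\,.
\]
Then $\sum_x|\tau(x,y)|\le1$. Since $|\tau(x,y)|\le2^{-d(x,y)-1}$, we also have
$\sum_y|\tau(x,y)|\le1$. For $\xi$ in the real Hilbert space $\ell^2(X)$, let
$(T\xi)(y):=\sum_x\tau(x,y)\xi(x)$. By the Cauchy--Schwarz inequality,
\[
\sum_y(T\xi)(y)^2\le\sum_y\sum_x|\tau(x,y)|\,\xi(x)^2\le\|\xi\|^2,
\]
so $T\colon\ell^2(X)\to\ell^2(Y)$ has norm at most $1$. If $T\xi=0$, then $\xi$
is orthogonal to every $b_y$, and hence to every $\delta_x$. Thus $T$ is
injective.

The norm-convergent series $|T|:=\sum_n\binom{1/2}{n}(T^*T-1)^n$ defines a
self-adjoint operator whose square is $T^*T$. So $|T|\xi$ and $T\xi$ have the
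same norm. In particular $|T|$ is injective, and being self-adjoint, it has
dense range. Hence there is a unique linear isometry
$U\colon\ell^2(X)\to\ell^2(Y)$ with $U|T|=T$. These facts need no choice,
because $X$ and $Y$ are countable: Gram--Schmidt, applied to the vectors
$|T|\delta_x$ in any enumeration, gives an orthonormal basis of $\ell^2(X)$
inside $\ran(|T|)$. By uniqueness, $U$ is explicit.

Let $w(x,y):=\langle U\delta_x,\delta_y\rangle^2$. The vectors $U\delta_x$ are
orthonormal. So the row sums of $w$ are $1$, and by Bessel's inequality its
column sums are at most $1$.
\end{proof}

\section{Bases of Free Groups}

We first cut two bases into listed sets. The device of following a given map,
and using the order within its values to enumerate the elements reached, is
familiar from Specker~\cite{Spe} and from~\cite[Lem.\,1]{HPSS}. Here we keep
only those elements from which one can also return.

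\begin{lem}\label{lem:comp}
Let $k$ be a field and let $X$ and $Y$ be disjoint sets. Suppose that we are
given vectors $a_x\in k^{(Y)}$ for $x\in X$ and $b_y\in k^{(X)}$ for $y\in Y$
with
\begin{equation}\label{eq:ab}
\sum_{y\in Y}a_x(y)\,b_y=\delta_x\qquad(x\in X),
\end{equation}
as well as a function assigning to each $x$ a linear ordering of $\supp(a_x)$
and to each $y$ a linear ordering of $\supp(b_y)$. Then there is an explicit
partition of $X\cup Y$ into explicitly listed sets $C$ such that, for each $C$,
the restrictions $b_y|_{X\cap C}$ with $y\in Y\cap C$ span $k^{(X\cap C)}$.
\end{lem}

\begin{proof}
Draw an arrow $x\to y$ if $a_x(y)\ne0$, and an arrow $y\to x$ if $b_y(x)\ne0$.
Call two elements equivalent if each can be reached from the other by a
directed path, possibly of length $0$. We take the partition into equivalence
classes.

The arrows leaving a vertex form a finite ordered set. So a path starting at
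$v$ is described by a finite sequence of natural numbers, and hence is coded
by a natural number. For $v$ in a class $C$, let $e_v(n)$ be the endpoint of the
path from $v$ with code $n$, provided that this path exists and ends in $C$.
Otherwise let $e_v(n):=v$. This makes $C$ a listed set.

Let $x,z\in X\cap C$. If $a_x(y)b_y(z)\ne0$, then $x\to y\to z$, and since there
is a path from $z$ to $x$, we have $y\in C$. Thus~\eqref{eq:ab} gives
$\sum_{y\in Y\cap C}a_x(y)b_y(z)=\delta_x(z)$, which proves the last assertion.
\end{proof}

The vectors to which we apply this lemma will be vectors of exponent sums. In
$F(Y)$ the required orderings are at hand, since the letters of a reduced word
are ordered by first occurrence. This fails in free metabelian groups, where
$[y_1,y_2][y_2,y_3][y_3,y_1]$ is invariant under a cyclic permutation of its
letters. We show that the letters with non-zero exponent sum can nevertheless
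be ordered. For later use we also consider exponent sums modulo a prime.

Let $m$ be $0$ or a prime, let $\Z_m:=\Z/m\Z$, and let $B:=\Z_m^{(Y)}$. Define
\[
W_m(Y):=\Z^{(B\times Y)}\rtimes B,
\]
where $B$ acts by translation in the first coordinate. This group is
metabelian. If it belongs to $\fV$, then $y\mapsto(\delta_{(0,y)},\delta_y)$
extends to a homomorphism
\[
\FV(Y)\to W_m(Y),\qquad g\mapsto(c_g,\eps_g),
\]
which goes back to Magnus~\cite{Mag}. Here $\eps_g(y)$ is the exponent sum of
$y$ in $g$, taken modulo $m$. If a word for $g$ is read as a path in $B$
starting at $0$, then $c_g(v,y)$ counts with signs how often this path uses the
edge from $v$ to $v+\delta_y$.

\begin{lem}\label{lem:order}
If $W_m(Y)\in\fV$, then for each $g\in\FV(Y)$ there is an explicit linear
ordering of $\supp(\eps_g)$.
\end{lem}

\begin{proof}
By telescoping along the path just described, every function
$\lambda\colon B\to\Z$ satisfies
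\begin{equation}\label{eq:flow}
\sum_{(v,y)\in B\times Y}c_g(v,y)\bigl(\lambda(v+\delta_y)-\lambda(v)\bigr)
=\lambda(\eps_g)-\lambda(0).
\end{equation}
Let $S$ be the union of the sets $\supp(v)\cup\{y\}$ for $(v,y)\in\supp(c_g)$.
Then $S$ is finite, and we may regard $c_g$ as a function on $\Z_m^S\times S$.
Since $\eps_g(y)$ is the residue of $\sum_vc_g(v,y)$, we have
$\supp(\eps_g)\subseteq S$. Let $\Gamma$ be the group of permutations of $S$
which preserve $c_g$.

We claim that each $\sigma\in\Gamma$ fixes $\supp(\eps_g)$ pointwise. A finite
group is generated by its elements of prime power order, so we may assume that
the order of $\sigma$ is a power of a prime $q$. Extend $\sigma$ by the identity
to $Y$. Let $\lambda(v):=1$ if $\sigma$ fixes $\supp(v)$ pointwise, and
$\lambda(v):=0$ otherwise. The summand in~\eqref{eq:flow} is constant on each
$\langle\sigma\rangle$-orbit of $B\times Y$. It vanishes if $\sigma y=y$, and if
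$\sigma y\ne y$, then the length of the orbit of $(v,y)$ is divisible by $q$.
Hence $\lambda(\eps_g)\equiv\lambda(0)=1\pmod q$. So $\lambda(\eps_g)=1$, as
claimed.

Let $n:=|S|$. Each bijection $S\to n$ transports $c_g$ to a finitely supported
function $\Z_m^n\times n\to\Z$. Fix a definable coding of such functions by
natural numbers, and consider the bijections which give the least code. Any
two of them differ by an element of $\Gamma$, so by the claim they agree on
$\supp(\eps_g)$. Their common restriction is an explicit injection
$\supp(\eps_g)\to n$.
\end{proof}

The main result now follows.

\begin{thm}[$\ZF$]\label{thm:main}
Let $\fV$ be a variety which contains all metabelian groups, and let $X$ and
$Y$ be sets. Then $\FV(X)$ is a retract of $\FV(Y)$ if and only if
$|X|\le|Y|$. Furthermore, $\FV(X)\cong\FV(Y)$ if and only if $|X|=|Y|$.
\end{thm}

\begin{proof}
An injection $X\to Y$ induces a homomorphism which has a left inverse: undo the
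injection on its range and send the other generators to $1$. Conversely, let
$\alpha\colon\FV(X)\to\FV(Y)$ and $\beta\colon\FV(Y)\to\FV(X)$ satisfy
$\beta\alpha=\mathrm{id}$. We may assume that $X$ and $Y$ are disjoint. With
$m=0$, put
\[
a_x:=\eps_{\alpha(x)}\in\Z^{(Y)},\qquad b_y:=\eps_{\beta(y)}\in\Z^{(X)}.
\]
The homomorphisms $g\mapsto\eps_{\beta(g)}$ and $g\mapsto\sum_y\eps_g(y)b_y$
agree on $Y$, and so they are equal. Evaluating them at $\alpha(x)$
gives~\eqref{eq:ab}. By {\sc Lemma}~\ref{lem:order} we can apply
{\sc Lemma}~\ref{lem:comp} with $k=\R$. For each class $C$ of the resulting
partition, {\sc Lemma}~\ref{lem:polar} gives an explicit fractional injection
from $X\cap C$ to $Y\cap C$, and {\sc Proposition}~\ref{prp:round} turns it into
an explicit injection $f_C\colon X\cap C\to Y\cap C$. The union of the $f_C$ is
an injection $X\to Y$.

Isomorphic groups are retracts of each other, so the second assertion follows
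from the first and the {\sc Cantor--Bernstein Theorem}.
\end{proof}

\begin{cor}[$\ZF$]
Any two bases of a free group have the same cardinality. The same is true in
the variety of soluble groups of derived length at most $n$, for each $n\ge2$.
\end{cor}

\section{Permutation Models}

We recall the notation (for details see~\cite[Ch.\,4]{Jech}). One starts from a
model of $\ZFA+\AC$ with set of atoms $A$, a group $G$ of permutations of $A$,
and a normal filter of subgroups of $G$. An object is \emph{symmetric} if its
stabiliser is in the filter, and the hereditarily symmetric objects form a
model of $\ZFA$, called a \emph{permutation model}. We speak of \emph{finite
supports} if the filter is generated by the pointwise stabilisers $\Fix_G(E)$
of the finite sets $E\subseteq A$.

Call a variety $\fV$ \emph{tame} if there are integers $c,e\ge1$ such that, for
each finitely generated $K\in\fV$, the group $\gamma_{c+1}(K)$ is locally finite
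and has exponent dividing $e$. Nilpotent varieties and locally finite varieties
are tame. We shall construct a permutation model in which $\Rank(\fV)$ fails
for all tame $\fV$. For abelian groups, this reflects the known fact that
non-isomorphic actions of a finite group can have isomorphic integral
permutation modules (see, for example,~\cite{Sco}).

\subsection{Means in Tame Varieties}

For distinct primes $p$ and $q$, let $S:=\Z_p\sqcup\Z_q$ and
$\Gamma:=P\times Q$, where $P$ is the group of rotations of $\Z_p$, acting
trivially on $\Z_q$, and $Q$ is the group of rotations of $\Z_q$, acting
trivially on $\Z_p$. For $u\in\FV(S)$, $K\in\fV$ and $a\in K^S$, let $u(a)$ be
the image of $u$ under the homomorphism extending $a$. For $z\in K$, let $az$
be the tuple $s\mapsto a(s)z$. We call $u$ a \emph{mean} if we always have
\[
u(a\circ g)=u(a)\quad(g\in\Gamma)\qquad\text{and}\qquad u(az)=u(a)z.
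\]
For abelian groups, written additively, a mean is given by
$i\sum_{s\in\Z_p}s+j\sum_{s\in\Z_q}s$, where $ip+jq=1$.

\begin{lem}\label{lem:mean}
Let $\fV$ be tame with constants $c$ and $e$, and let $p,q>c$ be distinct primes
which do not divide $e$. Then $\FV(S)$ contains a mean.
\end{lem}

\begin{proof}
All groups in this proof are countable, and no choice is involved. Let
$H\le F(S)$ be generated by the elements $st^{-1}$ with $s,t\in S$. The coset
$\Omega:=Hs$ does not depend on $s\in S$, and $H$ and $\Omega$ are
$\Gamma$-invariant. Every word $u\in\Omega$ satisfies $u(az)=u(a)z$. So it
suffices to find a $\Gamma$-fixed point in the image of $\Omega$ in $\FV(S)$.

Let $M_i:=\gamma_i(H)/\gamma_{i+1}(H)$. We first show that
\begin{equation}\label{eq:coh}
\mathrm H^1(\Gamma,M_i)=0\qquad(1\le i\le c).
\end{equation}
For each $t\in S$, the set $\{st^{-1}:s\ne t\}$ is a free basis of $H$. It is
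permuted by $P$ if $t\in\Z_q$, and by $Q$ if $t\in\Z_p$. Thus $M_1^{\otimes i}$
is an integral permutation module for $P$ and also for $Q$, so its first
cohomology vanishes for both groups. These are the Sylow subgroups of
$\Gamma$, and therefore $\mathrm H^1(\Gamma,M_1^{\otimes i})=0$
(see~\cite[Ch.\,III]{Bro}). By the Magnus--Witt Theorem, $M_i$ is naturally the
degree $i$ part of the free Lie ring on $M_1$, and as such it embeds in
$M_1^{\otimes i}$. By the Dynkin--Specht--Wever Theorem, this embedding followed
by left-normed bracketing is multiplication by $i$ (for both theorems
see~\cite[Ch.\,5]{MKS}). Both maps commute with $\Gamma$, so $i$ annihilates
$\mathrm H^1(\Gamma,M_i)$. So does $|\Gamma|=pq$, which is prime to $i$. This
proves~\eqref{eq:coh}.

Next we find $v_1,\ldots,v_{c+1}\in\Omega$ with $g(v_i)v_i^{-1}\in\gamma_i(H)$
for all $g\in\Gamma$. Any $v_1\in\Omega$ will do. Given $v_i$ with $i\le c$, the
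map $g\mapsto g(v_i)v_i^{-1}$ induces a $1$-cocycle with values in $M_i$.
By~\eqref{eq:coh}, this cocycle is $g\mapsto\bar h-g\bar h$ for the class
$\bar h$ of some $h\in\gamma_i(H)$. Then $v_{i+1}:=hv_i$ is as required.

Let $v$ be the image of $v_{c+1}$ in $\FV(S)$, and let $L$ be the subgroup
generated by the elements $g(v)v^{-1}$ with $g\in\Gamma$. Both $L$ and $Lv$ are
$\Gamma$-invariant, and $Lv$ lies in the image of $\Omega$. Since $L$ is a
finitely generated subgroup of $\gamma_{c+1}(\FV(S))$, it is finite of order
prime to $pq$. Hence $P$ fixes some $v'\in Lv$. The set of all $P$-fixed points
in $Lv$ is $L^Pv'$, where $L^P$ is the subgroup of $P$-fixed elements of $L$.
This set is $Q$-invariant and its size is prime to $q$. So it contains a point
fixed by $Q$, and hence by $\Gamma$.
\end{proof}

A mean splits a tuple into its average and its position relative to the
average. Given infinitely many tuples, we can shift the averages along while
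keeping the relative positions. This is a non-commutative form of Eilenberg's
swindle.

A \emph{system of cycles} over a set $I$ is a family of pairwise disjoint sets
$A_{i,p}$, for $i\in I$ and $p$ prime, with $|A_{i,p}|=p$, together with a
permutation $\rho$ of their union which acts on each $A_{i,p}$ as a $p$-cycle.

\begin{prp}[$\ZF$ or $\ZFA$]\label{prp:shift}
Let $A$ be the union of a system of cycles over $I$, let $X:=\omega\times A$,
and let $Y:=X\sqcup I$. Then $\FV(X)\cong\FV(Y)$ for every tame variety $\fV$.
\end{prp}

\begin{proof}
Take $p$, $q$ and a mean $u$ from {\sc Lemma}~\ref{lem:mean}, and let
$S_i:=A_{i,p}\cup A_{i,q}$. For $i\in I$ and $n\in\omega$, let $\mu_{i,n}$ be the
value of $u$ at the tuple of generators $s\mapsto(n,\iota(s))$, where
$\iota\colon S\to S_i$ is a bijection with $\iota(s+1)=\rho(\iota(s))$. Two
such bijections differ by an element of $\Gamma$. So $\mu_{i,n}$ does not depend
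on $\iota$, and no choice is made. We use this notation in both groups, and in
$\FV(Y)$ we also write $\mu_{i,-1}$ for the generator $i$.

Define homomorphisms $\varphi\colon\FV(Y)\to\FV(X)$ and
$\psi\colon\FV(X)\to\FV(Y)$ as follows. For $x=(n,a)$ with $a\in S_i$, let
\[
\varphi(x):=x\,\mu_{i,n}^{-1}\,\mu_{i,n+1},\qquad
\psi(x):=x\,\mu_{i,n}^{-1}\,\mu_{i,n-1}.
\]
Both maps fix the other elements of $X$, and $\varphi(\mu_{i,-1}):=\mu_{i,0}$.
The law $u(az)=u(a)z$ gives $\varphi(\mu_{i,n})=\mu_{i,n+1}$ and
$\psi(\mu_{i,n})=\mu_{i,n-1}$ for all $n\in\omega$. Hence
$\psi\varphi(\mu_{i,-1})=\mu_{i,-1}$, and for $x$ as above,
\begin{align*}
\psi\varphi(x)&=x\,\mu_{i,n}^{-1}\mu_{i,n-1}\cdot\mu_{i,n-1}^{-1}\mu_{i,n}=x,\\
\varphi\psi(x)&=x\,\mu_{i,n}^{-1}\mu_{i,n+1}\cdot\mu_{i,n+1}^{-1}\mu_{i,n}=x.
\end{align*}
Thus $\varphi$ and $\psi$ are inverse to each other.
\end{proof}

\subsection{A Model for Bases of Different Cardinalities}

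Let the set $A$ of atoms be the union of a system of cycles over $\omega_1$.
Let $G$ consist of all permutations of $A$ which act on each $A_{i,p}$ as a
power of $\rho$, and let $\cV$ be the permutation model with finite supports.
This is a variant of the Second Fraenkel Model; a version with cyclically
ordered triples is used in~\cite{HPSS}. The system of cycles is fixed by $G$,
and so it belongs to $\cV$.

\begin{thm}\label{thm:model}
Let $X:=\omega\times A$ and $Y:=X\sqcup\omega_1$. Then
\[
\cV\models\ |X|<|Y|\ \text{ and }\ \FV(X)\cong\FV(Y)
\text{ for every tame variety }\fV.
\]
\end{thm}

\begin{proof}
By {\sc Proposition}~\ref{prp:shift}, it suffices to show that $\cV$ contains no
injection $f\colon\omega_1\to X$. Suppose that such an $f$ has a finite support
$E$. Then every value of $f$ is fixed by $\Fix_G(E)$. A cycle disjoint from $E$
can be rotated by an element of $\Fix_G(E)$. So $\ran(f)\subseteq\omega\times E'$,
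where $E'$ is the union of the finitely many cycles which meet $E$. But
$\omega\times E'$ is countable, a contradiction.
\end{proof}

Now replace each index $i$ by the set $\bigcup_pA_{i,p}$. The statement that $A$
is the union of a system of cycles whose index set does not inject into
$\omega\times A$ is then a statement about $\mathscr P^{\omega+\omega}(A)$. By
the {\sc Jech--Sochor Embedding Theorem}~\cite[Thm.\,6.1]{Jech}, it holds of
some set in a model of $\ZF$. Applying {\sc Proposition}~\ref{prp:shift} in that
model, we obtain:

\begin{conc}\label{con}
If $\ZF$ is consistent, then it remains so after adding the statement that
there are sets $X$ and $Y$ with $|X|<|Y|$ such that $\FV(X)\cong\FV(Y)$ for all
tame varieties $\fV$.
\end{conc}

For these sets, $F(X)/\gamma_n(F(X))\cong F(Y)/\gamma_n(F(Y))$ for every $n$,
whereas $F(X)\not\cong F(Y)$ by {\sc Theorem}~\ref{thm:main}.

An \emph{outer commutator} is a word built from distinct variables by forming
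commutators, each variable being used once.

\begin{cor}
Assume that $\ZF$ is consistent, and let $\fV$ be defined by the law $w=1$, where
$w$ is an outer commutator. Then $\ZF$ proves $\Rank(\fV)$ if and only if $\fV$
is not nilpotent.
\end{cor}

\begin{proof}
If some bracket $[w_1,w_2]$ in $w$ has two entries which are themselves
commutators, then all metabelian groups satisfy $w=1$. In this case $\fV$ is not
nilpotent, and {\sc Theorem}~\ref{thm:main} applies. Otherwise every bracket in
$w$ has a variable as one of its entries. Then $w=1$ says that $\gamma_n$ is
trivial, where $n$ is the number of variables, and
{\sc Consistency Result}~\ref{con} applies.
\end{proof}

\section{On Soluble Varieties}

We finally show that, among soluble varieties, permutation models can give no
counterexamples beyond those of {\sc Theorem}~\ref{thm:model}. For a prime $p$,
let $\zeta$ be a primitive $p$-th root of unity and let
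$D_p:=\Z[\zeta]\rtimes\langle\zeta\rangle$, where $\zeta$ acts by multiplication.
Thus $D_2$ is the infinite dihedral group.

\begin{prp}\label{prp:FM}
If $D_p\in\fV$ for some prime $p$, then $\Rank(\fV)$ holds in every permutation
model.
\end{prp}

\begin{proof}
First, $W_p(Y)\in\fV$ for every $Y$. Since a law involves only finitely many
elements, we may assume for this that $Y$ is finite. For $y\in Y$ and a
character $\chi\colon\Z_p^{(Y)}\to\langle\zeta\rangle$, the map
\[
(c,v)\mapsto\Bigl(\sum_{v'}c(v',y)\chi(v'),\ \chi(v)\Bigr)
\]
is a homomorphism $W_p(Y)\to D_p$. By Fourier inversion these maps separate
points, so $W_p(Y)$ embeds in a power of $D_p$.

Now suppose that, in a permutation model, $\alpha$ and $\beta$ exhibit $\FV(X)$
as a retract of $\FV(Y)$, where $X$ and $Y$ are disjoint. It suffices to find an
injection $X\to Y$ in the model. Define $a_x$ and $b_y$ as in the proof of
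{\sc Theorem}~\ref{thm:main}, but with $m=p$, and apply
{\sc Lemmas}~\ref{lem:order} and~\ref{lem:comp} with $k=\Z_p$. Let $H$ be a group
in the filter which fixes $X$, $Y$, $\alpha$ and $\beta$. Then $H$ preserves the
partition and the map $v\mapsto e_v$. In particular, all points of a class $C$
have the same stabiliser in $H$.

We continue in the ground model, where $\AC$ holds. Let $H_C$ be the setwise
stabiliser of $C$ in $H$. Summing coefficients over orbits maps
$\Z_p^{(X\cap C)}$ onto the vector space with basis $(X\cap C)/H_C$. The images
of the vectors $b_y|_{X\cap C}$, for $y\in Y\cap C$, span this space, and they
depend only on the $H_C$-orbit of $y$. Hence
\[
|(X\cap C)/H_C|\le|(Y\cap C)/H_C|.
\]
The $H_C$-orbits in $C$ correspond bijectively to the $H$-orbits which meet $C$.
Choosing one class from each $H$-orbit of classes, we thus obtain an injection
$X/H\to Y/H$ such that matched orbits have representatives $x$ and $y$ in a
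common class. Choose such representatives. Since they have the same
stabiliser, the assignments $\pi x\mapsto\pi y$, for $\pi\in H$, define an
injection $X\to Y$. It is fixed by $H$, and so it belongs to the model.
\end{proof}

For the converse we use the theorem of Kargapolov and Churkin~\cite{KC} (see
also Groves~\cite{Gro}): \emph{if a soluble variety $\fV$ does not contain all
metabelian groups, then there are $c,n\ge1$ such that each $K\in\fV$ has normal
subgroups $K_2\le K_1$ for which $K/K_1$ and $K_2$ have exponent dividing $n$,
and $K_1/K_2$ is nilpotent of class at most $c$.}

\begin{prp}\label{prp:sol}
A soluble variety $\fV$ which contains none of the groups $D_p$ is tame.
\end{prp}

\begin{proof}
The groups $D_p$ are metabelian, so the quoted theorem applies. Let $K\in\fV$ be
finitely generated, let $L$ be the quotient of $K$ by its largest periodic
normal subgroup, and let $N$ be the image of $K_1$ in $L$. Periodic soluble
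groups are locally finite, so $N$ has finite index in $L$. Moreover, $N$ is
nilpotent of class at most $c$, and it is torsion-free because $L$ has no
non-trivial periodic normal subgroup. Hence the factors $B=Z_{i+1}(N)/Z_i(N)$ of
its upper central series are torsion-free, and $L$ acts on them through the
finite group $L/N$.

Suppose that one of these actions is non-trivial. Then some $g\in L/Z_i(N)$ acts
on $B$ with prime order $p$. A non-zero element of $(g-1)B$ is annihilated by
$1+g+\cdots+g^{p-1}$. So the $\langle g\rangle$-submodule $B_0$ which it
generates is a non-zero torsion-free quotient of $\Z[\zeta]$, and is therefore
isomorphic to $\Z[\zeta]$. As $g$ fixes no non-zero element of $B_0$, the groups
$B_0$ and $\langle g\rangle$ intersect trivially. Hence
$B_0\langle g\rangle/\langle g^p\rangle\cong D_p$, a contradiction.

Thus $N\le Z_c(L)$, and $L/Z_c(L)$ is finite. By a theorem of Baer
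(see~\cite[14.5.1]{Rob}), this implies that $\gamma_{c+1}(L)$ is finite, and so
it is trivial. Therefore $\gamma_{c+1}(K)$ is periodic, and hence locally
finite.

It remains to bound the exponent. Let $w_0:=[x_0,\ldots,x_c]$, and let $w_{j+1}$
be the commutator of two copies of $w_j$ in disjoint variables. By what we have
shown, $w_j$ has finite order $e_j$ in the $\fV$-free group on its variables.
The $j$-th derived subgroup of $\gamma_{c+1}(K)$ is generated by values of $w_j$,
so its abelianisation has exponent dividing $e_j$. If $l$ bounds the derived
length in $\fV$, then the exponent of $\gamma_{c+1}(K)$ divides
$e_0\cdots e_{l-1}$.
\end{proof}

Combining {\sc Theorem}~\ref{thm:model} with {\sc Propositions}~\ref{prp:FM}
and~\ref{prp:sol} gives

\begin{cor}
For a soluble variety $\fV$, the statement $\Rank(\fV)$ fails in some
permutation model if and only if $\fV$ contains none of the groups $D_p$.
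\end{cor}

For soluble varieties which contain some $D_p$ but not all metabelian groups,
we have not decided whether $\ZF$ proves $\Rank(\fV)$. The simplest instance is
the variety generated by the infinite dihedral group.

\end{document}
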